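\documentclass{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ESp}{ESp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\HH}{H}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\bbb}{\mathfrak{b}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Gm}{\Gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\title{Borel stability for symplectic congruence subgroups without $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20H05 (primary), 20J06}

\begin{document}

\begin{abstract}
We give a short proof of Cohen's homological stability theorem for congruence subgroups of symplectic groups, and deduce that their rational homology is independent of the level in a stable range. The original proof depends on stability theorems for symplectic $K_1$. We replace these by a computation with transvections and by the triviality of a local system on a simply connected complex.
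\end{abstract}

\maketitle

\section{Introduction}

Borel \cite{Borel} showed by analytic methods that, in degrees small compared with $n$, the rational homology of $\SL_n(\Z)$ or $\Sp_{2n}(\Z)$ is unchanged on passing to a subgroup of finite index. Charney \cite{Charney} found an algebraic approach for congruence subgroups of $\GL_n(R)$, valid for a large class of rings $R$. Cohen \cite{Cohen} treated the symplectic groups, and Putman \cite{Putman} followed the outline of Cohen's argument to extend Charney's result to twisted coefficients. The purpose of this paper is to give a simpler proof of Cohen's theorems. All rings are commutative with identity.

\begin{definition*}
For an ideal $\aaa$ of a ring $R$, we write $\Sp_{2n}(R,\aaa)$ for the group of matrices in $\Sp_{2n}(R)$ that are congruent to the identity modulo $\aaa$.
\end{definition*}

The statements involve Bass's stable range condition $SR_k$, which we recall in \S\ref{section:symp}. It holds for Noetherian rings of Krull dimension at most $k-1$. The analogue of Borel's theorem is the following (Theorem \ref{theorem:borel}).

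\begin{theorem*}[Borel stability]
If $R$ satisfies $SR_k$ and $R/\aaa$ is finite, then
$\HH_m(\Sp_{2n}(R,\aaa);\Q)\to\HH_m(\Sp_{2n}(R);\Q)$
is an isomorphism for $n\geq 2m+k+4$.
\end{theorem*}

Cohen obtains this for $n\geq 2m+2k+4$. He derives it, as we do, from his main theorem, which is the following homological stability result (Theorem \ref{theorem:symp}).

\begin{theorem*}
Let $R$ satisfy $SR_k$, let $\aaa$ be a proper ideal, and let $M$ be a field such that the inclusion of additive groups $\aaa\subset R$ induces an isomorphism $\HH_*(\aaa;M)\cong\HH_*(R;M)$. Then
\[\HH_m(\Sp_{2(n-1)}(R,\aaa);M)\to\HH_m(\Sp_{2n}(R,\aaa);M)\]
is surjective for $n\geq 2m+k+4$ and bijective for $n\geq 2m+k+5$.
\end{theorem*}

Cohen assumes the symplectic stable range condition $SpSR_k$, which includes $SR_k$, so this statement contains his.

Like Cohen, we apply Quillen's method to the complex of hyperbolic pairs, whose high connectivity is a theorem of Mirzaii and van der Kallen \cite{MVDK}. We also keep his symplectic version of Charney's argument that unipotent matrices act trivially on the image of stabilization (Lemma \ref{lemma:trivial}). The other major input to his proof is stability for symplectic $K_1$, which enters three times. We remove all three uses.

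\begin{itemize}
\item Injective $K_1$-stability over $R$ is used in \cite{Cohen} to see that a left inverse to the stabilization map is well defined. We observe that the transpositions attached to the edges of the complex make the homology groups of the vertex stabilizers into a local system on the quotient complex. The quotient is simply connected, so the local system is trivial, and a trivialization is the required left inverse. This is the main new point.
\item Injective $K_1$-stability over $R/\aaa$ is used to identify the quotient complex. We use instead a short reduction by transvections (Lemma \ref{lemma:transitive}), which also supplies every transitivity statement that we need.
\item Surjective $K_1$-stability is used to deduce Borel stability. We double the rank instead, and this accounts for the better range.
\end{itemize}

We also have no need for the intermediate groups $\la\ESp_{2n}(R),\Sp_{2n}(R,\aaa)\ra$, for the unordered complex, or for a generation theorem for the elementary group. Apart from basic facts about group homology and the condition $SR_k$, the connectivity theorem of \cite{MVDK} is the only result that we quote. The link between low-dimensional connectivity and stability for low $K$-groups is an old theme; see van der Kallen \cite{VDK}.

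\medskip\noindent\textbf{Outline.}
\S\ref{section:equivhom} recalls equivariant homology and local systems, and \S\ref{section:spec} contains the spectral sequence argument. \S\ref{section:symp} proves homological stability, and \S\ref{section:borel} deduces Borel stability.

\section{Equivariant homology}
\label{section:equivhom}

From now on, homology has untwisted coefficients in a fixed field $M$. Let a group $\Gm$ act on a semisimplicial set $X$. The stabilizer $\Gm_\sigma$ of a simplex $\sigma$ fixes it pointwise, and the orbits form a semisimplicial set $X/\Gm$. If $\sigma'=\gamma\sigma$, then conjugation by $\gamma$ gives an isomorphism $\HH_q(\Gm_\sigma)\to\HH_q(\Gm_{\sigma'})$. It is independent of $\gamma$, because inner automorphisms act trivially on homology. We may therefore regard $\HH_q(\Gm_\sigma)$ as attached to a simplex of $X/\Gm$.

\medskip\noindent\textbf{The spectral sequence.}
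By \cite[VII.7--8]{Brown} there is a spectral sequence
\[\EE^1_{pq}=\bigoplus_{\sigma\in(X/\Gm)_p}\HH_q(\Gm_\sigma)\ \Longrightarrow\ \HH^{\Gm}_{p+q}(X),\]
in which $d^1$ is the alternating sum of the maps induced by including the stabilizer of a simplex into the stabilizers of its faces. If $X$ is $m$-connected, then $\HH^\Gm_m(X)\cong\HH_m(\Gm)$, and the edge map $\EE^2_{0m}\to\HH_m(\Gm)$ is induced by the inclusions of the vertex stabilizers.

\medskip\noindent\textbf{Local systems.}
A \emph{local system} on a semisimplicial set $Y$ assigns a vector space $L_v$ to each vertex and an isomorphism $\tau\colon L_v\to L_w$ to each edge from $v$ to $w$. The isomorphisms along the three edges of each $2$-simplex must satisfy $\tau_{12}\tau_{01}=\tau_{02}$. Transport along an edge path then depends only on its homotopy class. So if $Y$ is simply connected with base vertex $v_0$, transport to $v_0$ gives isomorphisms $\psi_v\colon L_v\to L_{v_0}$ such that
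\begin{equation}\label{eq:transport}
\psi_{v_0}=\mathrm{id},\qquad \psi_w\circ\tau=\psi_v\quad\text{for each edge from $v$ to $w$}.
\end{equation}

\section{Spectral sequences}
\label{section:spec}

We isolate the standard comparison of the rows of $\EE^1$ with the chain complex of the quotient; compare \cite[\S3]{Cohen}.

\begin{proposition}\label{prop:spec}
Let $m\geq1$ and $\ell\in\{m,m+1\}$. Assume that $X$ and $X/\Gm$ are $\ell$-connected. Assume also that, for $q<m$ and each $p$-simplex $\sigma$, the map $\HH_q(\Gm_\sigma)\to\HH_q(\Gm)$ is bijective if $p+q\leq\ell$ and surjective if $p+q=\ell+1$. Then $\EE^2_{0m}\to\HH_m(\Gm)$ is surjective, and it is bijective if $\ell=m+1$.
\end{proposition}

\begin{proof}
The inclusions $\Gm_\sigma\subset\Gm$ give a chain map $\EE^1_{*q}\to C_*(X/\Gm;\HH_q(\Gm))$. Suppose that $q<m$, $p\geq1$ and $p+q\leq\ell$. The chain map is bijective in degree $p$ and surjective in degree $p+1$, so it embeds $\EE^2_{pq}$ in $\HH_p(X/\Gm;\HH_q(\Gm))=0$. Hence $\EE^\infty_{0m}$ is the only term of total degree $m$, which proves surjectivity. If $\ell=m+1$, the sources $\EE^r_{r,m-r+1}$ of the differentials into $\EE^r_{0m}$ with $r\geq2$ vanish as well, so $\EE^2_{0m}=\EE^\infty_{0m}$.
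\end{proof}

\section{Congruence subgroups of symplectic groups}
\label{section:symp}

\begin{definition*}
A vector over $R$ is \emph{unimodular} if its entries generate the unit ideal. The ring $R$ satisfies $SR_k$ (where $k\geq1$) if, whenever $(x_1,\dots,x_{k+1})$ is unimodular, some vector of the form $(x_1+b_1x_{k+1},\dots,x_k+b_kx_{k+1})$ is unimodular.
\end{definition*}

The condition $SR_k$ passes to quotient rings and implies $SR_j$ for all $j\geq k$; see \cite[V.3]{Bass} and \cite{Vaserstein}. Throughout this section, $R$ is a nonzero ring satisfying $SR_k$ and $\aaa$ is a proper ideal.

Give $R^{2n}$ the standard alternating form, with symplectic basis $e_1,f_1,\dots,e_n,f_n$ and $\la e_i,f_i\ra=1$. Write
\[R^{2n}=Re\oplus Rf\oplus V,\]
where $e=e_1$, $f=f_1$, and $V$ is spanned by the remaining basis vectors. Put $G_n=\Sp_{2n}(R)$ and $\Gm_n=\Sp_{2n}(R,\aaa)$. We identify $G_{n-1}$ with the subgroup of $G_n$ fixing $e$ and $f$.

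For $x\in V$ and $t\in R$, the following \emph{Eichler transvections} lie in $G_n$ (here $y\in V$):
\begin{align*}
T(x,t)\colon\ \alpha e+\beta f+y&\longmapsto(\alpha+\beta t+\la x,y\ra)e+\beta f+(y+\beta x),\\
T^-(x,t)\colon\ \alpha e+\beta f+y&\longmapsto\alpha e+(\beta+\alpha t+\la y,x\ra)f+(y+\alpha x).
\end{align*}
For $g\in G_{n-1}$ we have
\begin{equation}\label{eq:heis}
T(x,t)T(x',t')=T(x+x',\,t+t'+\la x,x'\ra),\qquad gT(x,t)g^{-1}=T(gx,t).
\end{equation}
Moreover $T^-(x,t)=\omega T(-x,-t)\omega^{-1}$, where $\omega$ sends $e\mapsto f$, $f\mapsto-e$ and fixes $V$.

For an ideal $\bbb$, the elements $T(x,t)$ with $x\in\bbb V$ and $t\in\bbb$ form a group $U(\bbb)$, and the corresponding elements $T^-(x,t)$ form a group $U^-(\bbb)$. Let $E_n$ be the group generated by $U(R)$ and $U^-(R)$. It lies in the elementary symplectic group $\ESp_{2n}(R)$, because $T(0,r)$, $T(re_j,0)$, $T(rf_j,0)$ and their analogues for $T^-$ are elementary symplectic matrices.

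For $n\geq2$, the group $E_n$ contains the transposition $s$ that exchanges $(e_1,f_1)$ with $(e_2,f_2)$ and fixes the other basis vectors. Indeed,
\begin{equation}\label{eq:swap}
s=T(-f_2,0)\,T^-(-e_2,0)\,T(-f_2,0)\cdot\bigl(T(0,1)\,T^-(0,-1)\bigr)^3,
\end{equation}
since the cube negates $e_1$ and $f_1$, while the product before it sends $e_1,f_1,e_2,f_2$ to $-e_2,-f_2,e_1,f_1$.

A \emph{hyperbolic pair} is a pair of vectors $(e',f')$ with $\la e',f'\ra=1$. Transitivity results like the next one are classical, going back to Bass and Vaserstein; see \cite[\S3]{MPPRW} for a recent use of the relative case. We give a direct proof.

\begin{lemma}\label{lemma:transitive}
Let $2n>k$ and let $\bbb$ be an ideal, possibly $R$ itself. Every hyperbolic pair $(e',f')$ congruent to $(e,f)$ modulo $\bbb$ is carried to $(e,f)$ by an element of $E_n\cap\Sp_{2n}(R,\bbb)$.
\end{lemma}

\begin{proof}
We first move $e'$ to $e$ using elements of $U(R)$ and $U^-(\bbb)$. These fix $e$ modulo $\bbb$, so at every stage our vector is $\alpha e+\beta f+y$ with $\alpha\equiv1$, $\beta\equiv0$ and $y\equiv0$.

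By $SR_{2n-1}$, there are $t\in R$ and $x\in V$ such that $(\alpha+\beta t,\,y+\beta x)$ is unimodular. The element $\la x,y\ra=\la x,y+\beta x\ra$ lies in the ideal generated by the entries of $y+\beta x$. So after applying $T(x,t)$, we may assume that $(\alpha,y)$ is unimodular. As $1-\alpha-\beta\in\bbb$, we can now solve
\[\alpha t+\la y,x\ra=1-\alpha-\beta\qquad\text{with }t\in\bbb,\ x\in\bbb V.\]
Applying $T^-(x,t)$ makes $\beta=1-\alpha$, and then applying $T(0,1)$ makes $\alpha=1$. The vector is now $T^-(y,\beta)e$, and $T^-(y,\beta)^{-1}\in U^-(\bbb)$ takes it to $e$.

Let $g$ be the product of these moves. Since $\la e,gf'\ra=1$, we have $gf'=T(x,t)f$ for some $x$ and $t$. Thus $h=T(x,t)^{-1}g\in E_n$ takes $(e',f')$ to $(e,f)$. Modulo $\bbb$, the element $h$ lies in the image of $U(R)$ and fixes $f$, so it is the identity.
\end{proof}

\begin{definition*}
Let $X_n(R)$ be the semisimplicial set whose $p$-simplices are the sequences of $p+1$ mutually orthogonal hyperbolic pairs in $R^{2n}$, with face maps that omit a pair. The \emph{standard} $p$-simplex is $((e_1,f_1),\dots,(e_{p+1},f_{p+1}))$. Its stabilizer in $\Gm_n$ is $\Gm_{n-p-1}$.
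\end{definition*}

The poset of simplices of $X_n(R)$ is the poset $\mathcal{HU}(R^{2n})$ of \cite{MVDK}, whose realization is the barycentric subdivision of $X_n(R)$.

\begin{theorem}[{Mirzaii--van der Kallen \cite[Theorem 7.4]{MVDK}; see also \cite[\S3]{Friedrich}}]\label{theorem:MVDK}
If $R$ satisfies $SR_k$ and $\ESp_{2(k+1)}(R)$ is transitive on unimodular vectors, then $X_n(R)$ is $\lfloor(n-k-3)/2\rfloor$-connected.
\end{theorem}

Every unimodular vector is the first member of a hyperbolic pair, so the second hypothesis follows from the first by Lemma \ref{lemma:transitive} with $\bbb=R$. Thus the theorem applies to both $R$ and $R/\aaa$.

\begin{lemma}\label{lemma:quotient}
If $2(n-p)>k$, then $G_n$ is transitive on the $p$-simplices of $X_n(R)$, and the reduction map $X_n(R)/\Gm_n\to X_n(R/\aaa)$ is bijective on $p$-simplices.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lemma:transitive} to one pair at a time, in ranks $n,\dots,n-p$. With $\bbb=R$, this shows that $\la E_n,\dots,E_{n-p}\ra$ is transitive on $p$-simplices. The same holds over $R/\aaa$, and the generators lift to $R$, so reduction is surjective. With $\bbb=\aaa$, it shows that the simplices congruent to the standard one form a single $\Gm_n$-orbit. Since $G_n$ is transitive and normalizes $\Gm_n$, every congruence class is a single orbit.
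\end{proof}

The hypothesis on $M$ is used only in the next lemma, whose argument is that of Charney \cite{Charney} as adapted in \cite[\S4]{Cohen}. The group $G_n$ acts on $\HH_*(\Gm_n)$ by conjugation.

\begin{lemma}\label{lemma:trivial}
If $\HH_*(\aaa)\to\HH_*(R)$ is an isomorphism, then $E_n$ fixes the image $I$ of $\HH_m(\Gm_{n-1})\to\HH_m(\Gm_n)$ pointwise.
\end{lemma}

\begin{proof}
By \eqref{eq:heis}, $U(\bbb)$ is a central extension of $\bbb^{2n-2}$ by $\bbb$. The second page of its Hochschild--Serre spectral sequence is $\HH_*(\bbb)^{\otimes(2n-2)}\otimes\HH_*(\bbb)$, by the K\"unneth formula. Hence $U(\aaa)\subset U(R)$ is a homology isomorphism. Comparing Hochschild--Serre spectral sequences over $\Gm_{n-1}$, so is the inclusion
\[P=U(\aaa)\rtimes\Gm_{n-1}\ \subset\ \hat P=U(R)\rtimes\Gm_{n-1}.\]
Now $P=\hat P\cap\Gm_n$ is normal in $\hat P$, and $\hat P$ acts trivially on its own homology, so $U(R)$ acts trivially on $\HH_*(P)$. As $\Gm_{n-1}\subset P\subset\Gm_n$, it fixes $I$ pointwise. So does $\omega$, which centralizes $\Gm_{n-1}$, and therefore so does $U^-(R)=\omega U(R)\omega^{-1}$.
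\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{theorem:symp}
Let $R$ satisfy $SR_k$, let $\aaa$ be a proper ideal, and let $M$ be a field for which $\HH_*(\aaa;M)\to\HH_*(R;M)$ is an isomorphism. Then $\HH_m(\Gm_{n-1};M)\to\HH_m(\Gm_n;M)$ is surjective for $n\geq2m+k+4$ and bijective for $n\geq2m+k+5$.
\end{theorem}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear. Let $m\geq1$, and write $\Gm=\Gm_n$ and $X=X_n(R)$. We first check that Proposition \ref{prop:spec} applies when $\ell\in\{m,m+1\}$ and $n\geq m+\ell+k+4$.

By Theorem \ref{theorem:MVDK}, both $X$ and $X_n(R/\aaa)$ are $\ell$-connected. Lemma \ref{lemma:quotient} applies for all $p\leq\ell+1$, so $X/\Gm$ has the same $(\ell+1)$-skeleton as $X_n(R/\aaa)$ and is $\ell$-connected too. By the same lemma, for a $p$-simplex $\sigma$ with $p\leq\ell+1$, the inclusion $\Gm_\sigma\subset\Gm$ is conjugate under $G_n$ to the composite of the inclusions $\Gm_{j-1}\subset\Gm_j$ with $n-p\leq j\leq n$. Let $q<m$. If $p+q\leq\ell$, then
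\[j\geq n-\ell+q\geq m+q+k+4\geq2q+k+5,\]
and if $p+q=\ell+1$, then likewise $j\geq2q+k+4$. The inductive hypothesis thus gives the remaining assumption of the proposition.

\medskip\noindent\textbf{Surjectivity.}
Let $n\geq2m+k+4$. By Proposition \ref{prop:spec} with $\ell=m$, the images of the groups $\HH_m(\Gm_v)$, for $v$ a vertex of $X$, span $\HH_m(\Gm)$. By Lemma \ref{lemma:transitive}, each vertex is $g(e,f)$ for some $g\in E_n$, and by Lemma \ref{lemma:trivial} the corresponding image is $gI=I$. Hence $I=\HH_m(\Gm)$, as required. Using Lemma \ref{lemma:trivial} once more, we also obtain:
\begin{equation}\label{eq:trivial}
E_n\text{ acts trivially on }\HH_m(\Gm_n)\text{ for all }n\geq2m+k+4.
\end{equation}

\medskip\noindent\textbf{Injectivity.}
Let $n\geq2m+k+5$. By Proposition \ref{prop:spec} with $\ell=m+1$, we have $\EE^2_{0m}\cong\HH_m(\Gm)$. It therefore suffices to find a left inverse to the map $\HH_m(\Gm_{n-1})\to\EE^2_{0m}$ given by the standard vertex $v_0=(e,f)$.

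For an edge $(v,w)$ of $X$, let $s_{vw}\in G_n$ exchange the hyperbolic pairs $v$ and $w$ and fix their orthogonal complement pointwise. Conjugation by $s_{vw}$ induces an isomorphism
\[\tau_{vw}\colon\HH_m(\Gm_v)\to\HH_m(\Gm_w).\]
Since $\gamma s_{vw}\gamma^{-1}=s_{\gamma v,\gamma w}$ for $\gamma\in\Gm$, this isomorphism depends only on the edge of $X/\Gm$. For a $2$-simplex $(u,v,w)$ of $X$, the three transpositions satisfy
\[s_{vw}s_{uv}=s_{uw}s_{vw}.\]
The rightmost factor $s_{vw}$ fixes $u$, and it acts trivially on $\HH_m(\Gm_u)$. To see this, we may conjugate so that $(u,v,w)$ is standard. Then $\Gm_u=\Gm_{n-1}$, and $s_{vw}\in E_{n-1}$ by \eqref{eq:swap}, so \eqref{eq:trivial} applies in rank $n-1$. We conclude that $\tau_{vw}\tau_{uv}=\tau_{uw}$. In other words, the groups $\HH_m(\Gm_v)$ form a local system on $X/\Gm$.

As $X/\Gm$ is simply connected, \eqref{eq:transport} provides isomorphisms $\psi_v\colon\HH_m(\Gm_v)\to\HH_m(\Gm_{n-1})$ with $\psi_{v_0}=\mathrm{id}$ and $\psi_w\tau_{vw}=\psi_v$. Let $\psi\colon\EE^1_{0m}\to\HH_m(\Gm_{n-1})$ be their sum. A class $z\in\HH_m(\Gm_{(v,w)})$ has images $z_v\in\HH_m(\Gm_v)$ and $z_w\in\HH_m(\Gm_w)$. Since $s_{vw}$ centralizes $\Gm_{(v,w)}$, we have $z_w=\tau_{vw}z_v$, and so
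\[\psi(d^1z)=\psi_w(z_w)-\psi_v(z_v)=0.\]
Thus $\psi$ descends to $\EE^2_{0m}$, and it is the required left inverse.
\end{proof}

\section{Borel stability}
\label{section:borel}

As in \cite[\S5]{Cohen}, we combine the transfer with Charney's observation that a group acts trivially on homology classes coming from a subgroup that it centralizes. We apply the observation in rank $2n$.

\begin{theorem}\label{theorem:borel}
Let $R$ satisfy $SR_k$, and let $\aaa$ be an ideal with $R/\aaa$ finite. Then
\[\HH_m(\Sp_{2n}(R,\aaa);\Q)\to\HH_m(\Sp_{2n}(R);\Q)\]
is an isomorphism for $n\geq2m+k+4$.
\end{theorem}

\begin{proof}
We may assume that $\aaa$ is proper. Take $M=\Q$. If $N$ is a normal subgroup of finite index in a group $G$, the transfer shows that inclusion induces an isomorphism $\HH_*(N)_G\cong\HH_*(G)$ \cite[III.10]{Brown}. Applied to $\aaa\subset R$, this verifies the hypothesis of Theorem \ref{theorem:symp}. Applied to $\Gm_n\subset G_n$, it reduces us to showing that $G_n$ acts trivially on $\HH_m(\Gm_n)$.

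By Theorem \ref{theorem:symp}, the $G_n$-equivariant map $\HH_m(\Gm_n)\to\HH_m(\Gm_{2n})$ is an isomorphism. Here $G_n$ acts on the last $n$ standard pairs. Let $\Gm_n'\subset\Gm_{2n}$ be the copy of $\Gm_n$ acting on the first $n$ pairs. It is conjugate to $\Gm_n$ in $G_{2n}$, so $\HH_m(\Gm_n')\to\HH_m(\Gm_{2n})$ is also surjective. Since $G_n$ centralizes $\Gm_n'$, it acts trivially on $\HH_m(\Gm_{2n})$, and hence on $\HH_m(\Gm_n)$.
\end{proof}

\end{document}
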